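# Fukaya A∞ algebras of Lagrangians without Pin structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kedar and Solomon constructed a cyclic unital curved $A_\infty$ algebra in characteristic zero for a possibly non-orientable Lagrangian $L\subset X$. They assumed that $L$ is relatively Pin and that the moduli spaces of discs are regular. We weaken the first hypothesis to the vanishing of $w_2(TL)$ on $\ker(\pi_2L\to\pi_2X)$, and we remove the second. The coefficients come from a canonical twisted group algebra of $\pi_2(X,L)$. The remaining hypothesis is optimal: when it fails, the space of discs is acyclic with coefficients in its orientation system.

## 1. Introduction

Throughout, $(X,\omega)$ is a closed connected symplectic manifold of dimension $2n>0$, $L\subset X$ is a closed connected Lagrangian, and $J$ is an $\omega$-tame almost complex structure. We write $\mu$ for the Maslov index. Our only hypothesis is
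$$w_2(TL)\ \text{ vanishes on }\ \ker\big(\pi_2L\to\pi_2X\big).\tag{O}$$

### 1.1 Previous results

Kedar and Solomon [KS, Theorems 1–3] constructed a bulk-deformed cyclic unital $A_\infty$ structure of dimension $n-1$. It lives on forms with values in the ring $\mathcal R_L=\bigoplus_{j\in\mathbb Z}\mathrm{or}_L^{\otimes j}$, where $\mathrm{or}_L$ has degree $-1$. They proved invariance up to pseudoisotopy and analogues of the Gromov–Witten axioms. This extends [ST]; see also [Ze]. They make two assumptions.

1. $L$ is *relatively Pin*: $w_2(TL)$ or $w_2(TL)+w_1(TL)^2$ is restricted from $X$.
2. $J$ is *regular*: the moduli spaces of discs are smooth orbifolds with corners of the expected dimension, and evaluation at a boundary point is a submersion. They indicate that virtual techniques should remove this assumption, but note that these do not cover their fundamental class and divisor axioms.

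Without regularity, such algebras were constructed by Fukaya [F], Abouzaid–Fukaya–Oh–Ohta–Ono [AFOOO] and Hirschi–Hugtenburg [HH]. All these constructions require $L$ to be relatively spin, and in particular orientable.

Beyond the relatively Pin case, the results known to us in characteristic zero restrict the holomorphic discs.

- Zapolsky [Za] introduced (O). Under it he constructed Floer and quantum homology rings for monotone $L$ of minimal Maslov number at least 2.
- Rezchikov [R] treated exact Lagrangians, using twisted group rings and twisted loop spaces.
- Abouzaid–Groman–Varolgunes [AGV] use twisted local systems on tautologically unobstructed Lagrangians.

None of these gives the cyclic curved algebra.

### 1.2 Definitions

Let $\Lambda$ be the Novikov ring of sums $\sum a_jT^{\beta_j}$ with $a_j\in\mathbb R$, $\beta_j\in H_2(X,L;\mathbb Z)$ and $0\le\omega(\beta_j)\to\infty$. Here $T^\beta$ has degree 0. Let $t_0,t_1,\dots$ be finitely many graded variables. The valuation $\nu$ is given by $\nu(T^\beta)=\omega(\beta)$ and $\nu(t_i)=1$.

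Let $A^*(X,L)$ be spanned by the constants and the forms that pull back to zero on $L$. A *bulk form* is a closed $\gamma\in A^*(X,L)\otimes\mathbb R[t]$ of total degree 2 with $\nu(\gamma)>0$.

Let $K$ be an evenly graded commutative $\mathbb R$-algebra, and let $\mathcal A$ be a local system of graded unital $K$-algebras on $L$. Forms with values in $\mathcal A$ are required to take values locally in a finite-dimensional subspace. For a cube $S$ of parameters, possibly a point, put
$$C_S=\Lambda[[t]]\,\hat\otimes\, A^*(S\times L;\mathcal A),\qquad R_S=\Lambda[[t]]\,\hat\otimes\, A^*(S;K).$$

Write $|TL|$ for the orientation line of $L$ placed in degree $-n$. A *trace of dimension $N$* is a parallel $K$-linear map $\operatorname{tr}:\mathcal A\to|TL|\otimes K$ of degree $-N$ with $\operatorname{tr}(ab)=(-1)^{|a||b|}\operatorname{tr}(ba)$. It defines a pairing
$$\langle\alpha,\alpha'\rangle=(-1)^{|\alpha'|}\int_L\operatorname{tr}(\alpha\alpha')\in R_S .$$
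Put $\|\alpha\|=|\alpha|+1$ and $*_i=\sum_{1\le j<i}\|\alpha_j\|$. The pairing is $R_S$-bilinear and antisymmetric for the parity $\|\cdot\|$, and it does not decrease valuations.

As in [KS, Definition 1], a *cyclic unital $A_\infty$ structure* consists of maps $m_k:C_S^{\otimes k}\to C_S$ of degree $2-k$, for $k\ge0$, with the following properties.

- **(A1)** The $m_k$ do not decrease valuations, and $\nu(m_0)>0$. For $a\in R_S$,
$$m_k(\dots,a\alpha_i,\dots)=(-1)^{|a|(1+*_i)}a\,m_k(\dots,\alpha_i,\dots)+\delta_{1k}\,da\,\alpha_1 .$$
- **(A2)** $\sum(-1)^{*_i}m(\alpha_1,\dots,m(\alpha_i,\dots,\alpha_j),\dots,\alpha_k)=0$. The inner list may be empty.
- **(A3)** $m_2(1,\alpha)=\alpha=(-1)^{|\alpha|}m_2(\alpha,1)$, and $m_k(\dots,1,\dots)=0$ for $k\ne2$.
- **(A4)** $\langle m_0,1\rangle=0$, and
$$\langle m_k(\alpha_1,\dots,\alpha_k),\alpha_0\rangle=(-1)^{\|\alpha_0\|*_{k+1}}\langle m_k(\alpha_0,\dots,\alpha_{k-1}),\alpha_k\rangle+\delta_{1k}\,d\langle\alpha_1,\alpha_0\rangle .$$

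A structure over $S=[0,1]$ is a *pseudoisotopy* between its restrictions to the two ends. The classical structure $m^{cl}$ has $m_1=d$, $m_2(\alpha_1,\alpha_2)=(-1)^{|\alpha_1|}\alpha_1\alpha_2$, and no other operations.

### 1.3 New results

**Theorem 1.** *Assume* (O). *There is a canonical local system $\mathcal B$ of graded algebras on $L$ with a nondegenerate trace of dimension $n$. Its fibre at $x$ has a basis indexed by $\pi_2(X,L,x)\times\mathbb Z/2$.*

*For every $J$ and every bulk form $\gamma$, the $J$-holomorphic discs define a cyclic unital $A_\infty$ structure $m^\gamma=\sum_\beta T^\beta m^{\gamma,\beta}$ on forms with values in $\mathcal B$. It has the following properties.*

- *(a) Energy zero: $m^\gamma\equiv m^{cl}$ modulo terms of positive valuation.*
- *(b) Fundamental class: if $\partial_{t_0}\gamma=1$, then $\partial_{t_0}m_k^\gamma=-\delta_{0k}\cdot1$.*
- *(c) Divisor: if $\partial_{t_1}\gamma=\gamma_1\in A^2(X,L)\otimes\mathbb R[t]$, then $\partial_{t_1}m^{\gamma,\beta}=(\int_\beta\gamma_1)\,m^{\gamma,\beta}$.*
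- *(d) Invariance: up to pseudoisotopy, $m^\gamma$ depends only on the cohomology class of $\gamma$, and not on $J$ or the perturbations.*

*The same holds for every coefficient system (Definition 3.1) with a trace.*

No orientation or Pin structure is chosen, and discs of every Maslov index are allowed. The pairing has dimension $n$ even when $L$ is not orientable. In many cases smaller coefficients suffice.

**Theorem 2.** *Let $p$ be $w_2$ or $w_2+w_1^2$. Suppose $p(TL)=b|_L+f^*c$, where $b\in H^2(X;\mathbb Z/2)$, $H$ is a finite group, $f:L\to BH$, and $c\in H^2(BH;\mathbb Z/2)$. Then there is a coefficient system of rank $2|H|$ in each degree, with a nondegenerate trace of dimension $n$.*

*If $L$ is relatively Pin, then $\mathcal R_L$ is a coefficient system, and projection to its odd part is a trace of dimension $n-1$.*

Thus the conclusions of [KS, Theorems 1–3] hold for arbitrary $J$, on the same module and with the same pairing up to an overall sign. We do not compare sign conventions for the operations term by term.

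Let $\mathcal D$ be the space of continuous maps $(D^2,\partial D^2)\to(X,L)$. Let $\lambda$ be the orientation system of the Cauchy–Riemann index on $\mathcal D$, defined in Section 2. Evaluation at fixed distinct marked points gives a map $ev:\mathcal D\to L^{k+1}\times X^l$.

**Theorem 3.** *For any $k,l\ge0$, the following are equivalent.*

1. (O) *holds.*
2. *There is a nonzero coefficient system.*
3. *$H^*(\mathcal D;\lambda\otimes ev^*\mathcal W)\ne0$ for some local system $\mathcal W$ of real vector spaces on $L^{k+1}\times X^l$.*

In particular, if (O) fails, every parallel map $\bigotimes_{i\ge1}ev_i^*\mathcal W_i\to\lambda\otimes ev_0^*\mathcal W_0$ over $\mathcal D$ is zero, whatever the local systems $\mathcal W_i$ on $L$. So no choice of coefficients gives a nonzero topological rule for counting discs in characteristic zero. In this sense (O) is optimal.

We quote from the literature the linear facts in Section 2 and the orientation-independent perturbation theory in Section 4.1. No perturbations are needed in the regular setting of [KS]. Theorem 1 is new even there, for example for $\mathbb{RP}^2\times\mathbb{RP}^2\subset\mathbb{CP}^2\times\mathbb{CP}^2$.

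The idea that non-commutativity can compensate for parallel transport is due to [KS]. Attaching orientation lines to homotopy classes follows [Za] and [R]. Our main observation is that the required compensation is a signed form of Whitehead's crossed module identity for $\pi_2(X,L)$, which holds with no Pin structure.

## 2. The signed group of discs

For a finite-dimensional real vector space $V$, let $|V|$ be its orientation line, placed in degree $-\dim V$. A basis gives a generator $v_1\cdots v_r$. Concatenation identifies $|V|\otimes|W|$ with $|V\oplus W|$, compatibly with the Koszul rule. For a Fredholm operator $D$, we define $|\operatorname{ind}D|$, in degree $-\operatorname{ind}D$, using the kernel of a surjective stabilisation by a complex vector space. All products of lines, forms and algebra elements obey the Koszul rule.

Identify the disc with the closed upper half-plane together with the base point $z_0=\infty$. For $u\in\mathcal D$, the boundary loop $\partial u$ runs from $-\infty$ to $+\infty$. Let $D_u$ be a real Cauchy–Riemann operator on $(u^*TX,u^*TL)$, and let $D_u^0$ be its restriction to sections vanishing at $z_0$. The lines
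$$\lambda(u)=|\operatorname{ind}D^0_u|$$
have degree $-\mu(u)$ and form a local system on $\mathcal D$. Evaluation at $z_0$ gives
$$\lambda(u)\otimes|T_{u(z_0)}L|=|\operatorname{ind}D_u|.\tag{2.1}$$
If $u$ is constant, the standard operator $D^0_u$ is invertible and $\lambda(u)=\mathbb R$. Recall also that $w_1(\partial u)\equiv\mu(u)\pmod 2$.

We use two standard facts; see [Se, §11], [WW], [Za] and [FOOO1, Chapter 8].

- **(L1)** Suppose $v(z_0)=u(p)$ for a boundary point $p\ne z_0$. Linear gluing gives an isomorphism $\lambda(u)\otimes\lambda(v)\cong\lambda(u\#_pv)$, which is parallel in families. For three discs, the result does not depend on the order in which the two nodes are glued. If either disc is constant, the isomorphism is parallel transport along the evident homotopy.
- **(L2)** A loop of discs with fixed value $x$ at $z_0$, starting at the constant disc, defines a class $\sigma\in\pi_3(X,L,x)$. The monodromy of $\lambda$ along it is $(-1)^{\langle w_2(TL),\partial\sigma\rangle}$ [Se, Lemma 11.7].

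For discs $u,v$ based at $x$, let $u*v$ be obtained by gluing $u$ and $v$ to the constant disc at points $p_1<p_2$. This represents the product in $\pi_2(X,L,x)$.

Let $G_x$ be the set of path components of the space of pairs $(u,o)$, where $u(z_0)=x$ and $o\in\lambda(u)$ is an orientation. Define
$$(u,o)(v,o')=(u*v,\ o'o).$$
Note the order of $o'$ and $o$.

By (L1) this product is associative and unital, and the element $-1=(\mathrm{const},-1)$ is central. The fibres of $G_x\to\pi_2(X,L,x)$ are the orbits of $\pm1$, so $G_x$ is a group. The image of $\partial:\pi_3(X,L)\to\pi_2L$ is the kernel in (O). Hence (L2) gives
$$-1\ne1\ \text{ in }G_x\quad\Longleftrightarrow\quad\text{(O)}.\tag{2.2}$$
Dragging the base point along paths makes $x\mapsto G_x$ a local system of groups. We write $P$ for parallel transport in any local system.

**Lemma 2.1.** *Let $v$ be glued to $u$ at $p$. Let $v^-$ and $v^+$ be obtained by dragging $v$ backward and forward along $\partial u$ to $u(z_0)$. There are based homotopies*
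$$v^-*u\ \simeq\ u\#_pv\ \simeq\ u*v^+$$
*which identify the three gluing isomorphisms from $\lambda(u)\otimes\lambda(v)$.*

*Proof.* By (L1) we may replace $u$ by the result of gluing $u$ to a constant disc. Slide $p$ to the left, dragging $v$ along, until $p$ lies on the constant disc. The gluing isomorphism is parallel during the slide. The final disc is $v^-*u$, and by (L1) the order in which its two nodes are glued does not matter. Sliding to the right gives $u*v^+$. ∎

**Corollary 2.2.** *For $g,h\in G_x$,*
$$hg=(-1)^{\mu(g)\mu(h)}\,g\,P_{\partial g}(h).\tag{2.3}$$

*Proof.* Write $g=(u,o)$ and $h=(v^-,o')$. Then $P_{\partial g}h=(v^+,o')$. By the lemma, $hg=(u\#_pv,\,oo')$ and $gP_{\partial g}(h)=(u\#_pv,\,o'o)$. Now apply the Koszul rule. ∎

## 3. Coefficient systems

**Definition 3.1.** A *coefficient system* is a local system $\mathcal A$ of graded unital $K$-algebras on $L$, together with a parallel family of homomorphisms $r:G_x\to\mathcal A_x^\times$. We require $r(-1)=-1$, $|r(g)|=\mu(g)$, and
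$$a\,r(g)=(-1)^{|a|\mu(g)}\,r(g)\,P_{\partial g}(a)\qquad(a\in\mathcal A_x,\ g\in G_x).\tag{3.1}$$

Given a coefficient system, put
$$\rho_u=o\otimes r(u,o)\in\lambda(u)\otimes\mathcal A_{u(z_0)}.$$
This element has degree 0 and does not depend on $o$. It is parallel in $u$, and it equals 1 for constant $u$. The Koszul rule turns the definition into two identities without signs:
$$\rho_{u*v}=\rho_u\rho_v,\qquad a\,\rho_u=\rho_u\,P_{\partial u}(a).\tag{3.2}$$

### 3.1 The canonical systems

Let
$$\mathcal U_x=\mathbb R[G_x]\big/\big([-1]+1\big),$$
graded by $\mu$. By (2.3) this is a coefficient system. Under (O), (2.2) shows that it has one basis element, defined up to sign, for each class in $\pi_2(X,L,x)$.

To obtain a trace, adjoin an orientation $\theta$ of $T_xL$, placed in degree 0. The opposite orientation is $-\theta$. Set
$$\mathcal B_x=\mathcal U_x\oplus\mathcal U_x\theta,\qquad\theta^2=1,\qquad\theta g=(-1)^{\mu(g)}g\theta.$$
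This is the crossed product of $\mathcal U_x$ by its parity automorphism. Condition (3.1) is multiplicative in $a$. It holds for $a=\theta$ because $P_{\partial g}\theta=(-1)^{\mu(g)}\theta$. Hence $\mathcal B$ is a coefficient system.

For $a,a'\in\mathcal U_x$, let $\operatorname{tr}(a+a'\theta)$ be the coefficient of 1 in $a'$ times the orientation $\theta\in|T_xL|$. This map is parallel and has degree $-n$.

Up to sign and order, the only pairs of basis elements whose product has nonzero trace are $g$ and $g^{-1}\theta$. For these,
$$g\cdot g^{-1}\theta=\theta,\qquad g^{-1}\theta\cdot g=(-1)^{\mu(g)}\theta .$$
So $\operatorname{tr}$ is a trace of dimension $n$, and $(a,b)\mapsto\operatorname{tr}(ab)$ is nondegenerate.

### 3.2 Proof of Theorem 2

So far we have used only a pair of spaces with a complex vector bundle on the larger and a real form of that bundle on the smaller. Coefficient systems and traces pull back along maps of such data. Adding a trivial summand $(\mathbb C,\mathbb R)$ does not change $\lambda$.

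Take $m\ge\max(n,3)$ and $L_0=BO(m)\times BH$. Let $X_0$ be the mapping cylinder of the map
$$L_0\to BU(m)\times K(\mathbb Z/2,2)$$
given by complexification and the class $p+c$. Equip $(X_0,L_0)$ with the tautological bundles.

Consider the classifying maps of the stabilised tangent bundles of $L$ and $X$, together with $f$ and $b$. The isomorphism $TL\otimes\mathbb C\cong TX|_L$ and the hypothesis provide a homotopy making the resulting square commute. We obtain a map of pairs $(X,L)\to(X_0,L_0)$ which pulls the tautological bundles back to the stabilised pair $(TX,TL)$.

The group $\pi_2L_0=\mathbb Z/2$ is detected by $w_2$. It therefore maps isomorphically onto the second summand of $\pi_2X_0=\mathbb Z\oplus\mathbb Z/2$. Thus $(X_0,L_0)$ satisfies (O), and there is an exact sequence
$$0\to\mathbb Z\to\pi_2(X_0,L_0)\to\mathbb Z/2\times H\to1.$$
On the subgroup $\mathbb Z$, the map $\mu=2c_1$ is multiplication by 2. The map to $\mathbb Z/2$ is $\mu$ modulo 2. Hence $\mu$ and the projection to $H$ give an isomorphism $\pi_2(X_0,L_0)\cong\mathbb Z\times H$. The pullback of the system $\mathcal B$ of $(X_0,L_0)$ proves the first assertion.

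If $L$ is relatively Pin, take $H=1$. The system $\mathcal U$ of $(X_0,L_0)$ has fibre $\mathbb R[g^{\pm1}]$ with $\mu(g)=1$. The loop $\partial g$ generates $\pi_1BO(m)$, and (2.3) with $h=g$ gives $P_{\partial g}g=-g$. So $\mathbb Rg^{-1}$ is isomorphic to the orientation system, placed in degree $-1$, and $\mathcal U$ pulls back to $\mathcal R_L$.

Take $K=\mathbb R[g^{\pm2}]$. The fibres of $\mathcal R_L$ are commutative in the ungraded sense, and in a product of odd degree one factor is even. Therefore projection to the odd part is a trace, of dimension $n-1$. ∎

### 3.3 Proof of Theorem 3

Section 3.1 shows that 1 implies 2. If $\mathcal A$ is a nonzero coefficient system, then $\rho$ is a nonzero element of $H^0(\mathcal D;\lambda\otimes ev_0^*\mathcal A)$. So 2 implies 3.

Suppose now that (O) fails. Let $F$ be a fibre of the Serre fibration $ev$, consisting of discs with $u(z_0)=x$. By (L2) there is a loop of discs $\sigma_s$, $s\in[0,1]$, which are based at $x$, start and end at the constant disc, and reverse $\lambda$.

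Choose a self-map $\varphi$ of $(D^2,\partial D^2)$ which collapses a small neighbourhood of $z_0$ to $z_0$ and is homotopic to the identity relative to the marked points. Choose a boundary point $p\ne z_0$ in that neighbourhood. Gluing inside the neighbourhood defines maps
$$h_s:F\to F,\qquad h_s(u)=(u\circ\varphi)\#_p\sigma_s .$$
The map $h_0=h_1$ is homotopic to the identity, so
$$h_0^*:H^*(F;\lambda\otimes W)\to H^*(F;h_0^*\lambda\otimes W)$$
is an isomorphism for every real vector space $W$.

By (L1), transport along the homotopy $h_s$ acts on $h_0^*\lambda$ by $-1$. Homotopy invariance then gives $h_0^*=-h_0^*$. Hence $H^*(F;\lambda\otimes W)=0$. By the Serre spectral sequence, $H^*(\mathcal D;\lambda\otimes ev^*\mathcal W)=0$ for every $\mathcal W$. So 3 implies 1. ∎

## 4. The operations

Fix a coefficient system $\mathcal A$ with a trace.

### 4.1 Analytic input

Let $J$ depend on a parameter in a cube $S$. Let $\mathcal M_{k+1,l}(\beta)$ be the parametrised moduli space of stable discs of class $\beta$, with cyclically ordered boundary points $z_0,\dots,z_k$ and interior points $w_1,\dots,w_l$. Its *level* is $\omega(\beta)+l$. By Gromov compactness, only finitely many pairs $(\beta,l)$ occur below a given level.

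A *perturbation system of level $E$ over $S$* consists of Kuranishi structures and continuous families of multisections on all these spaces of level at most $E$, with the following properties.

- **(V1)** The multisections are transverse to zero, and $ev_0$ is a submersion to $S\times L$ on their zero sets, also along boundary strata.
- **(V2)** The boundary relative to $S$ is the union of the fibre products describing one boundary node. These carry the fibre product data.
- **(V3)** The data are invariant under cyclic permutations of the $z_i$ and all permutations of the $w_j$.
- **(V4)** The data are pulled back under forgetting a boundary point, including the last one, whenever the target moduli space is stable.
- **(V5)** The spaces with $\beta=0$ are not perturbed.

The charts are the usual ones obtained by gluing. Smoothing parameters of nodes are among their coordinates. The virtual tangent space is the index of the linearised problem, and its orientation line is continued to nodal discs by linear gluing.

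**Existence of perturbations.** *Let $S$ be a point or an interval. There are perturbation systems $\mathfrak S_i$ of level $i$ over $S\times[i,i+1]$, for $i\ge0$, such that $\mathfrak S_i$ and $\mathfrak S_{i+1}$ agree up to level $i$ over $S\times\{i+1\}$. If $S$ is an interval, any two sequences produced by the construction for a point may be prescribed over its ends.*

This is Fukaya's construction [F, §§3, 5] in its parametrised form [F, §§11, 14]. Further accounts with interior marked points are in [FOOO2] and [AFOOO]. These sources take $L$ to be relatively spin in order to orient the resulting spaces. Orientations do not enter (V1)–(V5) or the construction of these data. We need no compatibility with forgetting interior points. For regular $J$, or a regular path of $J$'s, one takes no perturbation at all.

Let $f$ be a proper submersion with vertical tangent bundle $T_f$. We integrate forms with values in $|T_f|\otimes f^*\mathcal A$ by the rule
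$$f_*\big(\partial_r\cdots\partial_1\;h\,dx_1\cdots dx_r\;f^*\eta\big)=\Big(\int h\,dx\Big)\eta,$$
where $x_1,\dots,x_r$ are fibre coordinates. The factor being removed is even. So the projection formula, base change and Fubini's theorem hold without signs. With $\mathbf n$ the outward normal to the vertical boundary, Stokes' theorem reads
$$df_*\xi=f_*d\xi+(f|_\partial)_*\xi',\qquad\text{where }\ \xi|_\partial=\mathbf n\,\xi'.\tag{4.1}$$
The sign is checked on $(-\infty,0]$ with $\xi=\mathbf n h$. These formulas also hold for perturbation systems and local coefficients [FOOO3, Chapters 9, 10, 27]. They are local, so $\mathcal A$ may have infinite rank.

### 4.2 Definition

Fix a perturbation system of level $E$ over $S$. In this section $\gamma$ is a closed $\mathbb R[t]$-valued form on $S\times X$ of total degree 2, with $\nu(\gamma)>0$, which pulls back to zero on $S\times L$.

Represent a disc with smooth domain by $u$, with $z_0=\infty$ and $z_1<\dots<z_k$. Let $\mathfrak a$ be the Lie algebra of the affine group of the half-plane. It has the basis $e_1$ (translation) and $e_2$ (dilation). Then
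$$\mathfrak a\oplus T_{ev_0}\cong\operatorname{ind}D_u^0\oplus\mathbb R^k\oplus\mathbb C^l .$$
Let $\kappa\in|\mathfrak a|^{-1}$ be inverse to $e_1e_2$. It has degree 2. Put
$$\epsilon_i=-\partial_{z_i},\qquad b_i=\epsilon_i\,ev_i^*\alpha_i,\qquad\Gamma=\prod_{j=1}^l\big(\partial_{\operatorname{Im}w_j}\partial_{\operatorname{Re}w_j}\;ev_{w_j}^*\gamma\big).$$
Thus $b_i$ has parity $\|\alpha_i\|$, and $\Gamma$ has degree 0. Let $\tilde b_i$ be $b_i$ with its coefficient in $\mathcal A$ transported backward along $\partial u$ from $z_i$ to $z_0$. Define
$$\Theta=\kappa\,\Gamma\,\tilde b_1\cdots\tilde b_k\,\rho_u,\qquad q^\beta_{k,l}(\alpha_1,\dots,\alpha_k)=(ev_0)_*\Theta.\tag{4.2}$$

We must check that $\Theta$ extends over nodal discs. It is obtained from a product of pulled-back forms by applying a parallel map
$$\bigotimes_{i=1}^kev_i^*\mathcal A\to|T_{ev_0}|\otimes ev_0^*\mathcal A .$$
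Both local systems are defined on the whole of each chart. The nodal locus consists of boundary faces and strata of codimension at least 2, so it does not disconnect any small ball or corner. The parallel map therefore extends uniquely. By uniqueness, the extension respects isotropy groups and coordinate changes.

In the unstable cases set $q^0_{1,0}=d$ and $q^0_{0,0}=0$. Finally, put
$$m_k=\sum_{\omega(\beta)+l\le E}\frac{T^\beta}{l!}\,q^\beta_{k,l}.\tag{4.3}$$
By (4.2), $m_k$ has degree $2-k$.

**Proposition 4.1.** *The operations (4.3) satisfy* (A1), (A3) *and* (A4). *They satisfy* (A2) *modulo terms of valuation greater than $E$. Their part with $\beta=0$ is $m^{cl}$.*

### 4.3 Proof of Proposition 4.1

**Linearity.** To move a scalar $a$ from $\alpha_i$ to the front of $\Theta$, one passes $\epsilon_i$ and $\tilde b_1,\dots,\tilde b_{i-1}$. This gives the sign in (A1).

**Constant discs.** Let $\beta=0$. If $l>0$, then $\Gamma=0$. If $l=0$ and $k\ge3$, the forms are pulled back from $S\times L$ and the fibres have positive dimension, so the integral vanishes.

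If $l=0$ and $k=2$, then $ev_0$ is a diffeomorphism, and $e_1e_2$ maps to
$$(\partial_{z_1}+\partial_{z_2})(z_1\partial_{z_1}+z_2\partial_{z_2})=(z_2-z_1)\,\partial_{z_1}\partial_{z_2}.$$
Hence
$$\kappa\,\epsilon_1\epsilon_2=1,\tag{4.4}$$
and $q^0_{2,0}(\alpha_1,\alpha_2)=\kappa\,\epsilon_1\alpha_1\epsilon_2\alpha_2=(-1)^{|\alpha_1|}\alpha_1\alpha_2$. So the part with $\beta=0$ is $m^{cl}$. All other terms have positive valuation, which completes (A1).

**Unit.** Suppose $\alpha_i=1$ and $\beta\ne0$. The differential form part of $\Theta$ is pulled back under the map forgetting $z_i$. By (V4) the perturbation is pulled back too, and $ev_0$ factors through this map. Its fibres have dimension one, so $(ev_0)_*\Theta=0$. This proves (A3). Forgetting $z_0$ gives $\langle m_0,1\rangle=0$ in the same way.

**The $A_\infty$ relations.** Consider a boundary face on which a disc $v$ of class $\beta_2$ is attached at a point $p$ of a disc $u_1$ of class $\beta_1$. Here $u_1$ carries $z_0$, and $v$ carries the possibly empty list $z_i,\dots,z_j$. Subscripts 1 and 2 will refer to $u_1$ and $v$. Let $u$ be a nearby smooth disc.

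*Step 1: orientations.* Under linear gluing and the identification of the lines of the marked points, we claim that
$$\kappa=-\mathbf n\,\epsilon_p\,\kappa_1\kappa_2.\tag{4.5}$$
Adding a boundary marked point multiplies both sides by the same factor. So we may assume that both domains are stable and that $v$ carries two boundary points $z_a<z_b$. Linear gluing then accounts for the index lines, and (4.5) becomes a statement about the moduli of domains.

Use the same slice for the affine group on $u$ and on $u_1$. Normalise $v$ by placing its points $z_a,z_b$ at $0,1$. As in (4.4), this gives $\kappa_2\epsilon_a\epsilon_b=1$ on $v$.

Gluing with scale $s>0$ sends a point $y$ of $v$ to $p+sy$, and $\mathbf n=-\partial_s$. The directions of the other marked points of $v$ are only rescaled by $s$. Modulo those directions, $\partial_p=\partial_{z_a}+\partial_{z_b}$ and $\partial_s=\partial_{z_b}$. So on $u$ we have
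$$\epsilon_a\epsilon_b=\partial_p\partial_s=\epsilon_p\mathbf n=-\mathbf n\,\epsilon_p .$$
This proves (4.5).

*Step 2: coefficients.* For $i\le h\le j$, let $\hat b_h$ be $b_h$ transported backward along $\partial v$ to the node, and then backward along $\partial u_1$ to $z_0$. For the other $h$, transport along $\partial u_1$ only. Lemma 2.1 and (3.2) give $\rho_u=\rho_{v^-}\rho_{u_1}$.

For $h\le j$ we have $\tilde b_h=\hat b_h$. For $h>j$, the transport defining $\tilde b_h$ also runs backward around $\partial v$, so $\tilde b_h=P_{\partial v^-}^{-1}\hat b_h$. By (3.2), this means $\tilde b_h\rho_{v^-}=\rho_{v^-}\hat b_h$. Therefore
$$\tilde b_1\cdots\tilde b_k\,\rho_u=\hat b_1\cdots\hat b_{i-1}\,\big(\hat b_i\cdots\hat b_j\,\rho_{v^-}\big)\,\hat b_{j+1}\cdots\hat b_k\,\rho_{u_1}.\tag{4.6}$$

*Step 3: Stokes' theorem.* Combine (4.5) and (4.6), and move $\epsilon_p$ past $\hat b_1\cdots\hat b_{i-1}$. On the face we obtain $\Theta=\mathbf n\,\Theta'$, where
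$$\Theta'=-(-1)^{*_i}\,\kappa_1\Gamma_1\,\hat b_1\cdots\hat b_{i-1}\;\epsilon_p\big(\kappa_2\Gamma_2\,\hat b_i\cdots\hat b_j\,\rho_{v^-}\big)\;\hat b_{j+1}\cdots\hat b_k\,\rho_{u_1}.$$
By (V2), base change and Fubini, the integral of $\Theta'$ is
$$-(-1)^{*_i}\,q^{\beta_1}_{k_1,l_1}\big(\alpha_1,\dots,q^{\beta_2}_{k_2,l_2}(\alpha_i,\dots,\alpha_j),\dots,\alpha_k\big).$$
The form $\gamma$ is closed, $\rho$ is parallel, and $d(\epsilon_i\alpha_i)=-\epsilon_i\,d\alpha_i$. Hence
$$(ev_0)_*d\Theta=-\sum_i(-1)^{*_i}q^\beta_{k,l}(\alpha_1,\dots,d\alpha_i,\dots,\alpha_k).$$
By (V3), the $\binom l{l_1}$ ways of distributing the interior points contribute equally. Substituting in (4.1) and dividing by $l!$ gives the part of (A2) of class $\beta$ with $l$ interior points. This holds whenever $\omega(\beta)+l\le E$. All other parts have valuation greater than $E$.

**Cyclic symmetry.** For the term $q^0_{1,0}=d$, the identity in (A4) follows from the Leibniz rule, the trace property and Stokes' theorem on $L$.

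For the other terms, let $\pi$ be the projection of the moduli space to $S$. Then
$$\langle q^\beta_{k,l}(\alpha_1,\dots,\alpha_k),\alpha_0\rangle=(-1)^{|\alpha_0|}\,\pi_*\operatorname{tr}(\Theta\;ev_0^*\alpha_0).$$
Let $\epsilon_0$ be the negatively directed tangent vector at $z_0$, and put $b_0=\epsilon_0\,ev_0^*\alpha_0$. The orientation $\epsilon_0e_1e_2$ of $\mathfrak{psl}_2(\mathbb R)$ varies continuously with $z_0\in\partial D^2$, so it does not depend on $z_0$. Multiplication by it identifies $|T_\pi|$, up to a shift of degree, with
$$|\operatorname{ind}D_u\oplus\mathbb R^{k+1}\oplus\mathbb C^l|.$$
This identification does not depend on which marked point is labelled 0. It replaces $\kappa$ by $\epsilon_0$. After moving $\epsilon_0$ next to $\alpha_0$, the integrand becomes
$$-(-1)^{\sum_{i=0}^k\|\alpha_i\|}\;\Gamma\,\operatorname{tr}\big(\tilde b_1\cdots\tilde b_k\,\rho_u\,b_0\big).$$
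The factor in front of the trace is cyclically invariant. The trace property and (3.2) give
$$\operatorname{tr}\big(\tilde b_1\cdots\tilde b_k\,\rho_u\,b_0\big)=(-1)^{\|\alpha_0\|*_{k+1}}\operatorname{tr}\big(b_0\,\tilde b_1\cdots\tilde b_{k-1}\,\rho_u\,P_{\partial u}\tilde b_k\big).$$
Here $P_{\partial u}\tilde b_k$ is $b_k$ transported forward from $z_k$ to $z_0$.

Now move the base point backward along the boundary from $z_0$ to $z_k$. The element $\rho$, the product, the trace and the isomorphism (2.1) are all parallel during this motion. The last trace therefore equals
$$\operatorname{tr}\big(\tilde b_0\,\tilde b_1\cdots\tilde b_{k-1}\,\rho_u\,b_k\big),$$
computed with base point $z_k$. This is the trace appearing in $\langle q^\beta_{k,l}(\alpha_0,\dots,\alpha_{k-1}),\alpha_k\rangle$, after cyclic relabelling. Together with (V3), this proves (A4). ∎

## 5. Proof of Theorem 1

### 5.1 Removing the cutoff

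We use Fukaya's homotopy limit argument [F]. Let $S$ be a point or an interval, and let $\gamma$ be as in Section 4.2.

Let $\mathfrak g$ be the graded space of sequences $c=(c_k)_{k\ge0}$ of $R_S$-multilinear operations on $C_S[1]$ with the following properties.

- They have positive valuation and send smooth families of forms to smooth families.
- They vanish when an input is 1.
- The expression $\langle c_k(\alpha_1,\dots,\alpha_k),\alpha_0\rangle$ is graded cyclically invariant and vanishes for $\alpha_0=1$.

These are the normalised cyclic Hochschild cochains. As usual, they are closed under the Gerstenhaber bracket and under $[m^{cl},\cdot\,]$. For cyclicity, note that $\langle[c,c'](\alpha_1,\dots,\alpha_k),\alpha_0\rangle$ is the Koszul-signed sum of the terms $\langle c(\cdots),c'(\cdots)\rangle$ over all ways of cutting the cyclic word into two arcs. An element $m\in m^{cl}+\mathfrak g^1$ with $[m,m]=0$ is a cyclic unital $A_\infty$ structure.

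Apply Proposition 4.1 to $\mathfrak S_i$, with $J$ and $\gamma$ independent of $\tau\in[i,i+1]$. The operations are fibre integrals, so they decompose as
$$d\tau\,\partial_\tau+m_i^\tau+d\tau\,c_i^\tau ,$$
with smooth families $m_i^\tau\in m^{cl}+\mathfrak g^1$ and $c_i^\tau\in\mathfrak g^0$. Write $\equiv_i$ for equality modulo terms of valuation greater than $i$. The two components of (A2), and the matching of consecutive systems, give
$$[m_i^\tau,m_i^\tau]\equiv_i0,\qquad\partial_\tau m_i^\tau\equiv_i[m_i^\tau,c_i^\tau],\qquad m_i^{i+1}\equiv_im_{i+1}^{i+1}.\tag{5.1}$$

Let $\Phi_i$ be the flow of the linear equation $\partial_\tau x=[x,c_i^\tau]$ from $\tau=i+1$ to $\tau=i$. Its Picard series converges because $c_i^\tau$ has positive valuation. Bracketing with $c_i^\tau$ is a derivation, so $\Phi_i$ is a Lie automorphism of $\mathbb Rm^{cl}\oplus\mathfrak g$. It preserves valuations and the subset $m^{cl}+\mathfrak g^1$.

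By (5.1), $\Phi_i(m_{i+1}^{i+1})\equiv_im_i^i$. Therefore the elements
$$x_i=\Phi_0\Phi_1\cdots\Phi_{i-1}(m_i^i)$$
satisfy $x_{i+1}\equiv_ix_i$ and $[x_i,x_i]\equiv_i0$. Their limit $m(\gamma)$ is a cyclic unital $A_\infty$ structure over $S$.

This construction commutes with restriction to the ends of $S$. It involves only those variables $t_j$ that occur in $\gamma$. In the regular case all $c_i^\tau$ vanish, and $m(\gamma)$ is simply the sum (4.3) with no cutoff.

### 5.2 General bulk forms

Let $\gamma$ be a bulk form. We treat its parts of form degree 0 and 2 separately, a device due to Fukaya–Oh–Ohta–Ono (see [FOOO2], [AFOOO]). Write
$$\gamma=\gamma^{(0)}+\gamma^{(2)}+\gamma^\flat ,$$
where $\gamma^\flat$ contains all other form degrees. Each summand is closed. The form $\gamma^{(0)}$ is constant, and $\gamma^\flat$ pulls back to zero on $L$. Define
$$m_k^\gamma=\sum_\beta T^\beta\exp\Big(\int_\beta\gamma^{(2)}\Big)\,m_k^\beta(\gamma^\flat)\;-\;\delta_{0k}\,\gamma^{(0)}\cdot1,\tag{5.2}$$
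where $m^\beta(\gamma^\flat)$ is the coefficient of $T^\beta$ in $m(\gamma^\flat)$.

The exponential is a scalar of degree 0 and is multiplicative in $\beta$, so inserting it preserves (A1)–(A4). The last term preserves (A2) by (A3). It preserves (A4) because $\langle1,1\rangle=0$ when $n>0$. So $m^\gamma$ is a cyclic unital $A_\infty$ structure, and (a) holds by Proposition 4.1.

Under the hypothesis of (b), $t_0$ occurs only in $\gamma^{(0)}$. Under the hypothesis of (c), $t_1$ occurs only in $\gamma^{(2)}$. Differentiating (5.2) proves both statements.

For (d), let $\gamma'-\gamma=d\eta$. We may discard the terms of $\eta$ that contain no $t_j$. After subtracting a constant, we may also assume that $\eta$ pulls back to zero on $L$. We have $\gamma'^{(0)}=\gamma^{(0)}$, and Stokes' theorem gives $\int_\beta\gamma'^{(2)}=\int_\beta\gamma^{(2)}$ for all $\beta$.

Let $\eta^\flat$ be $\eta$ with its part of form degree 1 removed. On $[0,1]\times X$, with coordinate $s$ on the interval, put
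$$\tilde\gamma=\gamma^\flat+d(s\,\eta^\flat).$$
This form is closed, pulls back to zero on $[0,1]\times L$, and restricts to $\gamma^\flat$ and $\gamma'^\flat$ at the ends.

Join the two almost complex structures by a path of tame ones. Choose perturbation systems extending the given ones at the ends, and form $m(\tilde\gamma)$ over $S=[0,1]$. Modifying it as in (5.2) gives a pseudoisotopy from $m^\gamma$ to $m^{\gamma'}$.

The argument applies to every coefficient system with a trace, and in particular to the system $\mathcal B$ of Section 3.1. ∎

## 6. Examples

**The scope of (O).** Condition (O) holds whenever the universal cover of $L$ is spin, and in particular for every aspherical Lagrangian. It is preserved by products. Theorem 2 applies to any product of $j$ relatively Pin Lagrangians with $H=(\mathbb Z/2)^j$. Indeed, $w_2$ of the product differs from an ambient class by a polynomial in the classes $w_1$ of the factors.

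**A regular example outside [KS].** Let $L=\mathbb{RP}^2\times\mathbb{RP}^2\subset\mathbb{CP}^2\times\mathbb{CP}^2$. The standard complex structure is regular [ST, Example 1.5]. If $a,b$ generate $H^1(L;\mathbb Z/2)$, then
$$w_2=a^2+ab+b^2,\qquad w_2+w_1^2=ab.$$
Classes restricted from $X$ lie in the span of $a^2$ and $b^2$. So $L$ is not relatively Pin of either kind. Its universal cover $S^2\times S^2$ is spin, so (O) holds.

The group $\pi_2(X,L)\cong\mathbb Z^2$ is generated by a half of a real line in each factor. Let $g_1,g_2\in G_x$ be lifts of these generators. They have degree 3. Dragging a disc in one factor along a loop in the other does not change its orientation. So (2.3) gives
$$\mathcal U_x=\mathbb R\langle g_1^{\pm1},g_2^{\pm1}\rangle\big/(g_1g_2+g_2g_1).$$

The discs contribute nontrivially. Let $\beta$ be the class of $g_1$, and view a density $\alpha$ on the first factor as a 2-form with values in $\mathbb Rg_1^{-1}$. On discs of class $\beta$ through $x$, the point $z_1$, together with its arc from $z_0$, sweeps out the universal cover $S^2$ once. Hence
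$$q^\beta_{1,0}(\alpha)=\pm2\int_{\mathbb{RP}^2}\alpha .$$

**An example where (O) fails.** The symmetric unitary $3\times3$ matrices form a Lagrangian $L=U(3)/O(3)\subset\mathbb C^6$. After scaling, it lies in a Darboux ball of any symplectic 12-manifold. The group $\pi_2L\cong\pi_1SO(3)=\mathbb Z/2$ then maps to zero in $\pi_2X$.

The bundle $TL$ is associated with $\operatorname{Sym}^2\mathbb R^3$. On this representation a rotation circle acts with weights 1 and 2 on two planes, and trivially on their complement. The sum of the weights is odd, so $w_2$ is nonzero on $\pi_2L$. Thus the obstruction in Theorem 3 does occur.
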